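\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{A sharp threshold for the convergence problem in\\ mean field games of optimal stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the subgame perfect equilibria of monotone $N$-player stopping games are guaranteed to converge to the mean field equilibrium. The players observe all states and all past exits, and may stop at $n$ dates. Under a strong Lasry--Lions condition, we prove that every subgame perfect equilibrium has mean field error at most $CN^{-2^{-n}}$, up to the time discretization error. The states may be non-Markovian, degenerate and subject to a common noise. We then construct a single smooth monotone potential game which has, on every grid and for all large $N$, a symmetric Markov perfect equilibrium with error at least $cN^{-C2^{-n}}$. Hence convergence holds throughout the monotone class if and only if $2^n=o(\log N)$. With $\lceil\log_2\log_2N\rceil$ dates, $45\%$ of the population can be made to exit although it strictly prefers to stay in the mean field game. The failure persists for Brownian states and arbitrarily fine uniform grids. Thus, in contrast with games of drift control, monotonicity and non-degenerate noise do not justify the mean field limit of Markov perfect equilibria.
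\end{abstract}

\noindent{\bf Keywords:} mean field games of optimal stopping; convergence problem; subgame perfect equilibria; Lasry--Lions monotonicity.

\vspace{2mm}
\noindent{\bf Mathematics Subject Classification (2020):} 91A16, 60G40, 91A55.

\section{Introduction}

This paper asks whether a mean field game of optimal stopping (OS-MFG) describes the equilibria of the finite game from which it is derived, when the players can see who has left and react to it.

Consider $N$ players with state processes $X^1,\dots,X^N$. Player $i$ chooses an exit time $\tau^i$ in $G\cup\{\infty\}$, where $G\subset[0,T]$ is a grid of $n$ dates. A typical reward is
\begin{equation}\label{eq:reward}
\int_0^{\tau^i\wedge T}f\Big(t,X^i_t,\int\bar f(t,x)\,m^N_t(dx)\Big)dt+h(\tau^i,X^i_{\tau^i})\mathbf 1_{\tau^i\le T}+g(X^i_T,m^N_T)\mathbf 1_{\tau^i=\infty},
\end{equation}
where
\[
m^N_t=\frac1N\sum_{j=1}^N\delta_{X^j_t}\mathbf 1_{t<\tau^j}
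\]
describes the active population. Each decision may depend on the past states and exits of everybody. We consider subgame perfect equilibria, so that only credible reactions are allowed.

In the limiting problem, a representative player faces a flow $(m_t)$ that she cannot influence, and at equilibrium her stopping rule generates this flow. Under the Lasry--Lions monotonicity condition, the equilibrium interaction is unique. One then expects all equilibria of the finite game to approach it as $N\to\infty$ and the grid is refined. We show that this is guaranteed exactly when
\begin{equation}\label{eq:threshold}
2^{n}=o(\log N),\qquad\text{that is,}\qquad \log_2\log_2N-n\longrightarrow+\infty .
\end{equation}

The reason is the following. At the last date, one player moves the population by $O(1/N)$. If a deviation can move the population by $D$, then the players can be held to decisions that are suboptimal by $O(D)$. Monotonicity confines such behavior to a neighborhood of size $O(\sqrt D)$, and this bounds the effect of a deviation made one date earlier. The influence of a player is therefore controlled by $n$ successive square roots of $1/N$. We prove this bound, and we build a game in which all the square roots occur.

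\paragraph{Literature review.}
Mean field games originate in \cite{LL,HMC}. For games of drift control with non-degenerate noise, the closed-loop convergence problem was solved under monotonicity in \cite{CDLL}, through the master equation, and without monotonicity in \cite{Lacker}, by compactness. Estimates for monotone games that work directly with $N$ players are given in \cite{CJR}. For discrete games, convergence of Markov perfect equilibria in short time is proved in \cite{HSY}.

OS-MFGs have been studied by probabilistic methods \cite{Nutz,CDL}, obstacle problems \cite{Bertucci}, linear programming \cite{BDT} and a master equation \cite{PT}. Our starting point is the work of Cosso, D'Andolfi and Dumitrescu \cite{CDD}. They characterize randomized equilibria through a reflected forward-backward McKean--Vlasov system (MKV-RFBSDE), and show that these induce approximate equilibria of the $N$-player game. The converse direction is treated in \cite{CDL} for open-loop strategies, which do not react to a deviation, and in \cite{NST} for a model with myopic optimal rules. We are not aware of an earlier general convergence theorem for subgame perfect equilibria of stopping games.

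The question of whether small players are strategically negligible is classical in economics. It was examined for two-period games by Fudenberg and Levine \cite{FL}, and under noisy observation in \cite{Green,FLP}. Punishment strategies are known to obstruct mean field limits in infinite horizon models \cite{DGG,CR}. Our counterexample uses two known ideas. The first, due to Beno\^it and Krishna \cite{BK} and used recursively by Smith \cite{Smith}, is that multiple equilibria at the end of a game support punishments earlier on. The second is that maximizers of a potential are pure equilibria \cite{MS}. Here, however, each player exits only once, and the final multiplicity vanishes as $N\to\infty$.

\paragraph{Our contributions.}
\begin{itemize}
\item[(i)] We prove that all subgame perfect equilibria of a strongly monotone stopping game have error at most $CN^{-2^{-n}}$, plus a discretization term (Theorem \ref{T:upper}). No master equation, Markov property or non-degeneracy is needed.
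\item[(ii)] We construct one smooth monotone game with a lower bound of the same form on every grid (Theorem \ref{T:lower}). The equilibria are exact, symmetric and Markov. Hence \eqref{eq:threshold} is necessary and sufficient (Corollary \ref{C:threshold}).
\item[(iii)] We show that non-degenerate noise does not restore convergence. For Brownian states and smooth rewards, there are non-convergent symmetric Markov perfect equilibria on arbitrarily fine uniform grids (Theorem \ref{T:noise}).
\item[(iv)] We show that convergence also fails in the model of \cite{CDD}, with a scalar state and a scalar interaction (Proposition \ref{P:CDD}).
\end{itemize}
Throughout, the interaction enters the rewards and not the dynamics. The counterexamples involve infinitely many scales, and we make no claim about generic data.

\paragraph{Organization of the paper.}
Section \ref{S:upper} contains the setting and the convergence theorem. In Section \ref{S:lower} we construct the counterexample and deduce the threshold. Section \ref{S:noise} treats Brownian states. Section \ref{S:CDD} relates the results to the MKV-RFBSDE formulation.

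\section{Convergence via a backward estimate on the influence of one player}\label{S:upper}

In this section we bound the effect of a single deviation by backward induction, and deduce a rate of convergence.

\paragraph{Probabilistic setting, notation and assumptions.}
Let $B,\xi^1,\xi^2,\dots$ be independent c\`adl\`ag processes on $[0,T]$ with values in Polish spaces, the $\xi^i$ being identically distributed. The common noise $B$ may be constant. We set $X^i=(B,\xi^i)$ and $X=X^1$, and denote the path space by $\mathcal X$. Let $\mathbb T=[0,T]\cup\{\infty\}$, and let $\mathbb B$ be the closed unit ball of a separable Hilbert space $H$. The game is given by measurable maps
\[
\Phi\colon\mathcal X\times\mathbb T\to\mathbb B,\qquad F\colon\mathcal X\times\mathbb T\times\mathbb B\to\mathbb R .
\]
Player $i$ receives $F(X^i,\tau^i,Z)$, where $Z=\frac1N\sum_{j=1}^N\Phi(X^j,\tau^j)$ is the \emph{aggregate}. For a probability measure $\mu$ on $\mathcal X\times\mathbb T$, we write $z_\mu=\int\Phi\,d\mu$.

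\begin{assumption}\label{A}
There exist $K,\gamma>0$ such that:
\begin{enumerate}[1)]
\item $|F|\le K$, and $F$ is $K$-Lipschitz in its last argument;
\item for all probability measures $\mu,\mu'$ on $\mathcal X\times\mathbb T$,
\[
\int\big(F(\cdot,z_\mu)-F(\cdot,z_{\mu'})\big)\,d(\mu-\mu')\le-\gamma|z_\mu-z_{\mu'}|^2 .
\]
\end{enumerate}
\end{assumption}

\begin{remark}
Up to rescaling $\Phi$, Assumption \ref{A} covers \eqref{eq:reward} with bounded data of the form
\[
f(t,x,m)=f_0(t,x)-\bar f(t,x)\cdot p(m),\qquad g(x,m)=g_0(x)-\int\langle\varphi(x),\varphi(x')\rangle\,m(dx'),
\]
where $p$ is Lipschitz and strongly monotone and $\varphi$ is Hilbert-valued. One takes
\[
\Phi(x,\tau)=\big(\bar f(\cdot,x_\cdot)\mathbf 1_{[0,\tau)},\ \varphi(x_T)\mathbf 1_{\tau=\infty}\big),
\]
with the first component in $L^2(0,T)$.
\end{remark}

Let $V,V^i,U^i_k$ be independent uniform variables on $[0,1]$, independent of the states. We denote by $\mathcal T$ the set of randomized stopping times. These are the $\mathbb T$-valued variables $\rho=\rho(X,V)$ such that $\{\rho\le t\}\in\sigma(V,X_{\cdot\wedge t})$ for all $t$, up to null sets.

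\begin{definition}[\textit{Mean field equilibrium}]
A mean field equilibrium is a time $\tau^\star\in\mathcal T$ such that, with $z^\star=\E[\Phi(X,\tau^\star)\,|\,B]$,
\[
v^\star:=\E[F(X,\tau^\star,z^\star)]\ge\E[F(X,\rho,z^\star)],\qquad\text{for all }\rho\in\mathcal T.
\]
\end{definition}

We suppose that an equilibrium is given; see \cite{CDD,BDT} for existence results. The aggregate $z^\star$ is unique. To see this, add the optimality inequalities of two equilibria and apply Assumption \ref{A}.2 to their conditional laws given $B$.

For a grid $G=\{t_1<\dots<t_n\}\subset[0,T]$, the discretization error is
\[
\omega(G)=\inf\Big\{\E\Big[\sup_{z\in\mathbb B}|F(X,\rho,z)-F(X,\tau^\star,z)|\Big]:\ \rho\in\mathcal T\text{ with values in }G\cup\{\infty\}\Big\}.
\]
Suppose that $F(X,\cdot,z)$ is almost surely continuous on $[0,T]$, uniformly in $z$. Rounding $\tau^\star$ upwards then shows that $\omega(G)\to0$ along grids that contain $T$ and whose mesh vanishes.

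\paragraph{The $N$-player game.}
A \emph{record} at stage $k\in\{1,\dots,n+1\}$ is a vector $a\in\{t_1,\dots,t_{k-1},\infty\}^N$ of past exit times, where $a^i=\infty$ means that player $i$ is active. A strategy $\pi^i$ specifies, for each $k\le n$, an exit probability $\pi^i_k$. This is a measurable function of the record and of the paths of all players up to $t_k$. An active player exits at $t_k$ if $U^i_k<\pi^i_k$.

For $k\le n$, let $\mathcal G_k$ be generated by all paths up to $t_k$, all $V^i$, and all $U^i_l$ with $l<k$. Let $\mathcal G_{n+1}$ be the full $\sigma$-field. Given a profile $\pi$, we denote by $\tau^i_{k,a}$ and $Z_{k,a}$ the exit times and the aggregate obtained when play starts at stage $k$ from the record $a$. All these plays use the same states and the same variables $U^i_l$. For the play starting at stage $1$ we write $\tau^i$ and $Z$.

\begin{definition}[\textit{Subgame perfect equilibrium}]
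A profile $\pi$ is subgame perfect if, for all $k\le n$, $a$ and $i$, the payoff $\E[F(X^i,\tau^i_{k,a},Z_{k,a})\,|\,\mathcal G_k]$ is almost surely at least the one obtained by replacing $\pi^i$ with any other strategy.
\end{definition}

Such equilibria exist, by backward induction and measurable selection of mixed equilibria of finite games. We measure their distance from the mean field equilibrium by
\begin{equation}\label{eq:Delta}
\Delta(\pi)=\E|Z-z^\star|^2+R(\pi),\qquad R(\pi)=\frac1N\sum_{i=1}^N\big(v^\star-\E[F(X^i,\tau^i,z^\star)]\big).
\end{equation}
The two terms are the defects in the consistency condition and in the optimality condition. Each term of $R(\pi)$ is non-negative. Indeed, once all $U^j_l$ and all $\xi^j$ with $j\ne i$ are frozen, $\tau^i$ is a stopping time of $X^i$.

\paragraph{Technical results.}
Fix a subgame perfect equilibrium $\pi$. For $k\le n$, define the \emph{influence} of one player by
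\[
D_k=\max_{a,a'}\ \esssup\ \E\big[|Z_{k,a}-Z_{k,a'}|\,\big|\,\mathcal G_k\big],
\]
where $a,a'$ range over the records at stage $k$ that differ in at most one coordinate. At stage $n+1$ the same quantity is at most $D_{n+1}:=2/N$. We set $\Sigma_k=D_k+\dots+D_{n+1}$.

The first lemma states that the players almost optimize against the realized aggregate.

\begin{lemma}[\textit{Approximate optimality}]\label{L:hybrid}
Suppose that Assumption \ref{A}.1 holds. Let $a$ be a record at stage $k\le n$ with $a^i=\infty$. Let $\rho$ take values in $\{t_k,\dots,t_n,\infty\}$, with $\{\rho=t_l\}\in\mathcal G_l\vee\sigma(U^i_l)$ for all $l$. Then
\[
\E\big[F(X^i,\rho,Z_{k,a})-F(X^i,\tau^i_{k,a},Z_{k,a})\,\big|\,\mathcal G_k\big]\le K\Sigma_{k+1}.
\]
\end{lemma}

\begin{proof}
For $k\le l\le n+1$, consider the following play from $(k,a)$. The other players use $\pi$ throughout. Player $i$ follows $\rho$ at the stages before $l$ and, if still active, uses $\pi^i$ from stage $l$ on. Let $\tau^{(l)}$ be her exit time, $Z^{(l)}$ the aggregate, and $F^{(l)}=F(X^i,\tau^{(l)},Z^{(l)})$. Then $(\tau^{(k)},Z^{(k)})=(\tau^i_{k,a},Z_{k,a})$ and $\tau^{(n+1)}=\rho$.

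The plays $l$ and $l+1$ have the same $\mathcal G_l$-measurable record at stage $l$. Their records at stage $l+1$ are $\mathcal G_{l+1}$-measurable and differ at most in coordinate $i$. From then on, both plays follow $\pi$. As there are finitely many records,
\begin{equation}\label{eq:hyb}
\E\big[|Z^{(l+1)}-Z^{(l)}|\,\big|\,\mathcal G_{l+1}\big]\le D_{l+1}.
\end{equation}

Next, fix a record at stage $l$ in which $i$ is active. Consider her two rewards when she exits, respectively waits, at $t_l$, and $\pi$ is followed otherwise. Neither depends on $U^i_l$. Their conditional expectations given $\mathcal G_l\vee\sigma(U^i_l)$ therefore equal those given $\mathcal G_l$, which are at most her equilibrium payoff. Her decision at $t_l$ in play $l+1$ is $\mathcal G_l\vee\sigma(U^i_l)$-measurable. Hence $\E[F^{(l+1)}|\mathcal G_l]\le\E[F^{(l)}|\mathcal G_l]$. Summing over $l$, we get
\[
\E\big[F(X^i,\rho,Z^{(n+1)})\,\big|\,\mathcal G_k\big]\le\E\big[F(X^i,\tau^i_{k,a},Z_{k,a})\,\big|\,\mathcal G_k\big].
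\]
By \eqref{eq:hyb}, replacing $Z^{(n+1)}$ with $Z_{k,a}$ on the left costs at most $K\Sigma_{k+1}$.
\end{proof}

Let $(\tau^i)$ and $(\tilde\tau^i)$ be any two families of exit times, with aggregates $Z$ and $\tilde Z$. Assumption \ref{A}.2, applied to their empirical measures, reads
\begin{equation}\label{eq:mono}
\gamma|Z-\tilde Z|^2\le\frac1N\sum_{i=1}^N\Big(\big[F(X^i,\tilde\tau^i,Z)-F(X^i,\tau^i,Z)\big]+\big[F(X^i,\tau^i,\tilde Z)-F(X^i,\tilde\tau^i,\tilde Z)\big]\Big).
\end{equation}
We first use this inequality to compare two subgames of the same equilibrium.

\begin{lemma}[\textit{Backward estimate on the influence}]\label{L:rec}
Suppose that Assumption \ref{A} holds. Then $\gamma D_k^2\le4K\Sigma_{k+1}$ for all $k\le n$.
\end{lemma}

\begin{proof}
Let $a,a'$ agree outside coordinate $i_0$, and apply \eqref{eq:mono} to $(\tau^i_{k,a})$ and $(\tau^i_{k,a'})$. The term $i_0$ is at most $4K$. If $i\neq i_0$ has already exited, her term vanishes. If $i\ne i_0$ is active, then both $\tau^i_{k,a'}$ and $\tau^i_{k,a}$ are admissible choices of $\rho$ in Lemma \ref{L:hybrid}. Each of her two brackets thus has conditional expectation at most $K\Sigma_{k+1}$. Since $\Sigma_{k+1}\ge2/N$,
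\[
\gamma\,\E\big[|Z_{k,a}-Z_{k,a'}|^2\,\big|\,\mathcal G_k\big]\le2K\Sigma_{k+1}+\frac{4K}N\le4K\Sigma_{k+1}.
\]
We conclude by Jensen's inequality.
\end{proof}

\paragraph{Main convergence result.}

\begin{theorem}[\textit{Convergence of all subgame perfect equilibria}]\label{T:upper}
Suppose that Assumption \ref{A} holds. There exists $C$, depending only on $K$ and $\gamma$, such that for every $N$, every grid $G$ with $n\geq1$ dates and every subgame perfect equilibrium $\pi$,
\[
\Delta(\pi)\le C\big(N^{-2^{-n}}+\omega(G)\big).
\]
\end{theorem}

\begin{proof}
Set $q_k=N^{-2^{k-n-1}}$, so that $q_{n+1}=1/N$, $q_k=\sqrt{q_{k+1}}$ and $q_1=N^{-2^{-n}}$. Since $\Delta(\pi)\le4+2K$, we may assume that $q_1\le1/4$.

\textsc{Step 1.} Let $c=\max(1,4K/\gamma)$ and $y_k=\Sigma_k/(4c)$. Then $y_{n+1}\le q_{n+1}$, and Lemma \ref{L:rec} gives
\[
y_k\le y_{k+1}+\tfrac12\sqrt{y_{k+1}}.
\]
Since $q+\frac12\sqrt q\le\sqrt q$ for $q\le1/4$, backward induction yields $y_k\le q_k$. In particular, $\Sigma_2\le4cq_1$.

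\textsc{Step 2.} Let $\tilde\tau^i=\tau^\star(X^i,V^i)$. Given $B$, the vectors $\Phi(X^i,\tilde\tau^i)$ are independent with mean $z^\star$. Hence $\E|\tilde Z-z^\star|^2\le1/N$. We take expectations in \eqref{eq:mono}.

For every $\rho\in\mathcal T$ with values in $G\cup\{\infty\}$, Lemma \ref{L:hybrid} applies to $\rho(X^i,V^i)$ with $k=1$. The first bracket therefore has expectation at most $K\Sigma_2+\omega(G)$. In the second bracket we replace $\tilde Z$ with $z^\star$, at a cost of at most $2KN^{-1/2}$. The average of the resulting expectations is $-R(\pi)$. Thus
\[
\gamma\,\E|Z-\tilde Z|^2+R(\pi)\le K\Sigma_2+\omega(G)+2KN^{-1/2}.
\]
The claim follows from Step 1, since $R(\pi)\ge0$ and $N^{-1/2}\le q_1$.
\end{proof}

\section{A hierarchical exit game and sharpness of the threshold}\label{S:lower}

We now construct a game in which a square root is lost at every date. Its population is organized in a binary tree of groups. A group consists of two types whose effects on the aggregate almost cancel. As a result, its members earn a tiny surplus, which the exit of a much smaller group can destroy. That group is in turn forced out by a still smaller one. After about $\log_2\log_2N$ generations, the surplus is smaller than the effect of a player on her own reward, and no further threat is needed.

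\paragraph{Preliminaries.}
Let $T=1$ and $X_t=X_0+\sigma W_t$ on the circle $\mathbb R/\mathbb Z$. Here $X_0$ is uniform, $W$ is an independent Brownian motion and $\sigma\ge0$. There is no common noise. We take
\begin{equation}\label{eq:game}
\Phi(x,t)=\varphi(x_1)\mathbf 1_{t=\infty},\qquad F(x,t,z)=h(t)\mathbf 1_{t\le1}+\big(\theta(x_1)-\langle\varphi(x_1),z\rangle\big)\mathbf 1_{t=\infty},
\end{equation}
where $h$ is smooth and $-2\le h\le0=h(1)$. The functions $\theta,\varphi$ defined below satisfy $|\theta|,|\varphi|\le1$. Assumption \ref{A} then holds with $K=2$ and $\gamma=1$.

Consider finite words in the letters $+$ and $-$, which we identify with $\pm1$. A \emph{type} is a non-empty word $w$, and its \emph{depth} is its length. We write $\bar w$ for $w$ with its last letter reversed. For any word $\nu$, possibly empty, the \emph{group} $[\nu]$ consists of the two types $\nu+$ and $\nu-$, and has their depth. Its \emph{children} are the groups $[\nu+]$ and $[\nu-]$. Set
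\[
r_j=2^{-2^j-(j+6)^2}\quad(j\ge0),\qquad\kappa_j=\frac{r_j}{22\,r_{j-1}},\qquad\eps_j=33\cdot2^{-j^2-6j-14}\quad(j\ge1).
\]
Since $r_{j-1}^2/r_j=2^{-j^2-8j-14}$, these constants satisfy
\begin{equation}\label{eq:const}
2\cdot4^{-j}\eps_j\kappa_j=3r_{j-1},\qquad r_j\le\frac{\eps_j}{33}\,2^{-2^j},\qquad r_j\ge2^{-37\cdot2^j}.
\end{equation}
Let $H$ have an orthonormal basis $(e_\nu,d_\nu)$ indexed by words. For a type $w=\nu s$ of depth $j$, with $\nu=\nu's'$, put
\[
\varphi_w=\eps_j\big(s\,e_\nu+\kappa_j(d_\nu-s'e_{\nu'})\big),
\]
where the last term is omitted if $\nu$ is empty. Then $\eps_j\le|\varphi_w|\le2\eps_j$.

Fix even smooth functions $\chi,\beta\colon\mathbb R\to[0,1]$, vanishing outside $(-1,1)$, such that:
\begin{itemize}
\item $\chi=1$ on $[0,0.98]$ and $\chi=0$ on $[0.99,1]$;
\item $\beta$ is zero on $[0,0.95]$, non-decreasing on $[0.95,0.98]$, equal to $1$ on $[0.98,0.99]$, and positive on $[0.99,1)$.
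\end{itemize}
Split $(2^{-j},2^{1-j})$ into $2^j$ open intervals $I_w$ of length $4^{-j}$, one for each type of depth $j$. On $I_w$, with affine coordinate $y\in(-1,1)$, define
\[
\varphi=\chi(y)\varphi_w,\qquad\theta=\eps_j\big(r_j(2-y^2)\chi(y)-3\beta(y)\big).
\]
At the countably many remaining points, set $\varphi=0$ and $\theta=0$. Both functions are $C^\infty$ on the circle, because $\eps_j4^{jk}\to0$ for every $k$.

A point of $I_w$, or a player located there, is \emph{of type $w$} if $|y|<0.98$, and \emph{untyped} otherwise. It lies in the \emph{core} if $|y|<0.95$. We shall use the following two properties.
\begin{itemize}
\item[(P1)] On points of type $w$, we have $\varphi=\varphi_w$ and $\theta\le2\eps_jr_j$, and $\theta$ is strictly decreasing in $|y|$. On the core, $\theta\ge\eps_jr_j$.
\item[(P2)] On untyped points, $\theta-\langle\varphi,z\rangle<0$ for all $z\in\mathbb B$.
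\end{itemize}

Write $z_\nu=\langle z,e_\nu\rangle$ and $\zeta_\nu=\langle z,d_\nu\rangle$. If $z=\sum_w\mu_w\varphi_w$ for some masses $\mu_w$, then, for $w=\nu s$ of depth $j$,
\begin{equation}\label{eq:coord}
\zeta_\nu=\eps_j\kappa_j(\mu_w+\mu_{\bar w}),\qquad s\,z_\nu=\eps_j(\mu_w-\mu_{\bar w})+\zeta_{\bar w}-\zeta_w .
\end{equation}
The terminal reward of a player of type $w$ at $x$ is
\begin{equation}\label{eq:pay}
\theta(x)-\eps_j(s\,z_\nu+\eta_\nu),\qquad\text{where }\eta_\nu=\kappa_j(\zeta_\nu-s'z_{\nu'}).
\end{equation}
In particular, the exit of the group $[w]$ hurts the type $w$.

\begin{proposition}[\textit{The mean field equilibrium}]\label{P:MFE}
The game \eqref{eq:game} has a mean field equilibrium. Its aggregate satisfies $\zeta^\star_\nu\ge2r_{j-1}$ for every group $[\nu]$ of depth $j$. In every mean field equilibrium, almost surely, a player whose terminal state lies in a core never exits and earns a positive reward.
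\end{proposition}

\begin{proof}
For $w$ of depth $j$, consider the map
\[
\zeta\longmapsto2\eps_j\kappa_j\,\mathrm{Leb}\{x\text{ of type }w:\ \theta(x)>\eps_j\kappa_j\zeta\}.
\]
It depends only on $j$, is continuous by (P1), and takes values in $[0,3r_{j-1}]$ by \eqref{eq:const}. Let $\zeta^{(j)}$ be a fixed point. As $\kappa_j\zeta^{(j)}<r_j$, the set above contains the core. Hence $\zeta^{(j)}\ge0.95\cdot3r_{j-1}$.

Define $z^\star$ by $z^\star_\nu=0$ and $\zeta^\star_\nu=\zeta^{(j)}$, and let $u^\star=\theta-\langle\varphi,z^\star\rangle$. Put $\tau^\star=\infty$ if $u^\star(X_1)>0$, and $\tau^\star=1$ otherwise. Since $X_1$ is uniform, (P2), \eqref{eq:coord} and \eqref{eq:pay} show that $\tau^\star$ generates $z^\star$.

For every exit time we have $F(X,\cdot,z^\star)\le u^\star(X_1)^+$, with equality for $\tau^\star$. So $\tau^\star$ is an equilibrium. Any other equilibrium has the same aggregate, and must therefore attain this bound almost surely. The last claim follows because $u^\star>0$ on the cores.
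\end{proof}

\paragraph{Properties of the terminal game.}
Fix $N\ge4$ and let
\[
J=\lceil\log_2\log_2N\rceil .
\]
By \eqref{eq:const}, we have $r_j\le\eps_j/(33N)$ for $j\ge J$.

A \emph{configuration} is a set $A\subset\{1,\dots,N\}$ of active players together with their positions $(x_i)_{i\in A}$. We denote it simply by $A$. For $S\subset A$ and $i\in A$, define
\begin{gather*}
z(S)=\frac1N\sum_{i'\in S}\varphi(x_{i'}),\qquad u_i(S)=\theta(x_i)-\big\langle\varphi(x_i),z(S\cup\{i\})\big\rangle,\\
P(S)=\sum_{i'\in S}\Big(\theta(x_{i'})-\frac{|\varphi(x_{i'})|^2}{2N}\Big)-\frac N2|z(S)|^2 .
\end{gather*}
Expanding the square shows that $P$ is a potential:
\begin{equation}\label{eq:pot}
u_i(S)=P(S\cup\{i\})-P(S\setminus\{i\}).
\end{equation}

A configuration is \emph{generic} if every position lies in some $I_w$ with $|y|\notin\{0.95,0.98\}$, and $P$ takes distinct values on distinct sets of typed players. This is an open condition, inherited by subsets. It holds almost everywhere because, given the types, $P(S)$ depends on $x_i$ only through the term $\theta(x_i)$, whose law has no atom by (P1). In a generic configuration, players of the same type have distinct values of $\theta$. Moreover, $u_i(S)\ne0$ whenever $S$ consists of typed players.

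Let $A$ be generic. A group of depth $j\le J$ is \emph{full} in $A$ if each of its two types has at least $0.9\cdot4^{-j}N$ core players, and at most $1.1\cdot4^{-j}N$ players in total. Deeper groups are never full. The \emph{base} of a full group consists, for each of its two types, of the $\lceil0.9\cdot4^{-j}N\rceil$ players with the largest $\theta$. These are core players. We denote the set of full groups by $\mathcal F(A)$.

A set $\mathcal E\subset\mathcal F(A)$ is \emph{balanced} if every group in $\mathcal E$ has both or neither of its children in $\mathcal E$. Given such a set, consider the subsets of $A$ which consist of members of the groups in $\mathcal E$ and contain the bases of these groups. Let $S(A,\mathcal E)$ be the one that maximizes $P$. By definition, for $S=S(A,\mathcal E)$ and $i\in A$,
\begin{equation}\label{eq:cons}
\mathcal F(A')=\mathcal E\quad\text{and}\quad S(A',\mathcal E)=S,\qquad\text{for }A'=S\text{ and for }A'=S\cup\{i\}.
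\end{equation}
Indeed, the bases are unchanged, and a single player cannot fill a group.

\begin{lemma}[\textit{Signs of the terminal rewards}]\label{L:static}
Let $A$ be generic, let $\mathcal E\subset\mathcal F(A)$ be balanced, and let $S=S(A,\mathcal E)$. Then $u_i(S)>0$ for all $i\in S$. Moreover, $u_i(S)<0$ for $i\in A\setminus S$ in each of the following cases:
\begin{enumerate}[a)]
\item $i$ is untyped, or her group belongs to $\mathcal E$;
\item $i$ has depth at least $J$;
\item $i$ has type $w$, with $[w]\notin\mathcal E$ and $[\bar w]\in\mathcal E$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:pot} and maximality, $u_i(S)>0$ for the members of $S$ outside the bases. The same argument, together with (P2), gives case a). Let $z=z(S)$, and let $N\mu_w$ be the number of players of type $w$ in $S$. By \eqref{eq:const} and \eqref{eq:coord}, for a group $[\nu]$ of depth $j$,
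\begin{equation}\label{eq:zeta}
2.7\,r_{j-1}\le\zeta_\nu\le3.3\,r_{j-1}\ \text{ if }[\nu]\in\mathcal E,\qquad\zeta_\nu=0\ \text{ otherwise}.
\end{equation}

\textsc{Step 1.} We show by induction on $j$ that every group $[\nu]$ of depth $j$ satisfies
\[
|\eta_\nu|\le0.3\,r_j,\qquad|z_\nu|\le3.3\,r_j .
\]
By \eqref{eq:zeta} and the induction hypothesis, $|\eta_\nu|\le6.6\,\kappa_jr_{j-1}=0.3\,r_j$. For $j=1$ the hypothesis is not needed. Now let $w=\nu s$. If $\mu_w\le\mu_{\bar w}$, then $s\,z_\nu\le\zeta_{\bar w}\le3.3\,r_j$ by \eqref{eq:coord}. If $\mu_w>\mu_{\bar w}$, then $S$ contains a player of type $w$ outside the base. Her reward \eqref{eq:pay} is positive, so $s\,z_\nu\le2.3\,r_j$. Taking both signs $s$ completes the induction.

\textsc{Step 2.} Let $i$ be a base player of type $w=\nu s$ and depth $j$. If $\mu_w>\mu_{\bar w}$, then $S$ contains a player of the same type outside the base. That player has a smaller $\theta$ and a positive reward, so $u_i(S)>0$. Otherwise, since $\mathcal E$ is balanced, $s\,z_\nu\le\zeta_{\bar w}-\zeta_w\le0.6\,r_j$. Hence
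\[
u_i(S)\ge\eps_jr_j(1-0.6-0.3)>0 .
\]

\textsc{Step 3.} In cases b) and c), we may assume that the group of $i$ is not in $\mathcal E$. Let $w$ be her type and $j$ its depth. Then $\mu_w=\mu_{\bar w}=0$. Including her own contribution $|\varphi_w|^2/N\ge\eps_j^2/N$, we get
\[
u_i(S)\le\eps_j\Big(2.3\,r_j+\zeta_w-\zeta_{\bar w}-\frac{\eps_j}N\Big).
\]
In case b), $\zeta_w=\zeta_{\bar w}=0$ and $\eps_j/N\ge33\,r_j$. In case c), $\zeta_w=0$ and $\zeta_{\bar w}\ge2.7\,r_j$. In both cases the right-hand side is negative.
\end{proof}

\paragraph{The punishment rule.}
A \emph{stray} is a typed player whose group is not full. She will be punished by the exit of the group $[w]$, where $w$ is her type.

In the sequel, $k\geq0$ counts the dates that remain after the current one. Let $\mathcal R_k$ be the set of generic configurations $A$ such that:
\begin{itemize}
\item $\mathcal F(A)$ is balanced, and $A$ contains at most one stray;
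\item if there is a stray, of type $w$ and depth $j<J$, then $[\bar w]$ is full;
\item if in addition $[w]$ is full, then $k\ge J-j-1$, and all descendants of $[w]$ of depth at most $J$ are full.
\end{itemize}
For $A\in\mathcal R_k$, let $\mathcal E(A)=\mathcal F(A)\setminus\{[w]\}$ if there is a stray of type $w$, and $\mathcal E(A)=\mathcal F(A)$ otherwise. This set is balanced, because the parent of $[w]$ is the group of the stray, which is not full. We define
\[
\Theta(A)=S(A,\mathcal E(A)).
\]
Finally, a generic configuration is \emph{complete} if all groups of depth at most $J$ are full. For $1\le j_0\le J$, we denote by $\mathcal E_{j_0}$ the set of all groups whose depth is at most $J$ and differs from $j_0$. It is balanced.

\begin{lemma}[\textit{Credibility of the punishments}]\label{L:enforce}
Suppose that one of the following holds:
\begin{enumerate}[i)]
\item $A\in\mathcal R_k$ and $S=\Theta(A)$;
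\item $A$ is complete, $k\ge J-j_0$ and $S=S(A,\mathcal E_{j_0})$.
\end{enumerate}
Then $u_i(S)>0$ for all $i\in S$, the configuration $S$ belongs to every $\mathcal R_{k'}$, and $\Theta(S)=S$. Moreover, for every $i\in A\setminus S$:
\begin{itemize}
\item if $k=0$, then $u_i(S)<0$;
\item if $k\ge1$, then $S\cup\{i\}\in\mathcal R_{k-1}$ and $i\notin\Theta(S\cup\{i\})$.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases, $S=S(A,\mathcal E)$ with $\mathcal E$ balanced. As $S$ has no stray, the statements on $S$ follow from Lemma \ref{L:static} and \eqref{eq:cons}. Let $i\in A\setminus S$ and $A'=S\cup\{i\}$. Then $\mathcal F(A')=\mathcal E$, and only $i$ can be a stray of $A'$.

Suppose first that $i$ falls under case a), b) or c) of Lemma \ref{L:static}. Then $u_i(S)<0$. If $i$ is a stray of $A'$, of type $w$, then $[w]\notin\mathcal E$, and also $[\bar w]\in\mathcal E$ when her depth is less than $J$. Hence $A'$ belongs to every $\mathcal R_{k'}$, and $\mathcal E(A')=\mathcal E$. By \eqref{eq:cons}, $\Theta(A')=S$, which does not contain $i$. Under i), this argument covers the stray of $A$, if there is one.

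In the remaining case, $i$ belongs to a group in $\mathcal F(A)\setminus\mathcal E$, and her type $w'$ has depth $j'<J$. Under i), this group is $[w]$, where $w$ is the type of the stray of $A$, and $j'=j+1$. Under ii), $j'=j_0$. In both cases $k\ge J-j'\ge1$. Moreover, $\mathcal E$ contains $[w']$, $[\bar w']$ and all their descendants of depth at most $J$. Therefore $A'\in\mathcal R_{k-1}$. Since $i$ is a stray of $A'$, she does not belong to $\Theta(A')$.
\end{proof}

\paragraph{Construction of the equilibria and main result.}
A \emph{symmetric Markov perfect equilibrium} is a subgame perfect equilibrium in which all players use the same function of the date, their own position and the empirical measure of the active players.

To construct one, it suffices to prescribe symmetric actions on a measurable set of dates and configurations, and to check the incentives there. Indeed, we complete the profile backwards in time. At every other date and configuration, the continuation payoffs define a finite game. By \cite{Nash}, it has a mixed equilibrium in which players at equal positions act alike. We select one as a measurable function of the ordered positions. If the prescribed actions are also equilibria of their one-stage games, the resulting profile is subgame perfect by the one-shot deviation principle.

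Let $M$ denote the proportion of players who exit although their terminal state lies in a core. By Proposition \ref{P:MFE}, this proportion is zero in the mean field game.

\begin{theorem}[\textit{Lower bound on every grid}]\label{T:lower}
Consider the game \eqref{eq:game} with $\sigma=0$ and $h=0$. There is a constant $C$ such that, for every $N\ge4$ and every grid with $n\ge1$ dates, some symmetric Markov perfect equilibrium satisfies
\begin{equation}\label{eq:lower}
|Z-z^\star|\ge2^{-36}N^{-74\cdot2^{-n}}\qquad\text{and}\qquad M\ge0.45\min(1,2^{n-J}),
\end{equation}
with probability at least $1-C(\log N)^3/N$.
\end{theorem}

\begin{proof}
\textsc{Step 1.} Let $j_0=\max(1,J+1-n)$, so that $n-1\ge J-j_0$. We prescribe the following actions.
\begin{itemize}
\item At $t_1$, if the configuration $A$ is complete, exactly the members of $S(A,\mathcal E_{j_0})$ stay.
\item At $t_{n-k}$ with $0\le k\le n-2$, if $A\in\mathcal R_k$, exactly the members of $\Theta(A)$ stay.
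\end{itemize}
Consider a prescribed move from $A$ to $S$, and apply Lemma \ref{L:enforce}. If everybody conforms, the members of $S$ stay until the end and earn $u_i(S)>0$, whereas exit pays $0$. Suppose that a player $i\in A\setminus S$ stays. At the last date, she earns $u_i(S)<0$. At an earlier date, the next prescribed move makes her exit, so her continuation payoff is $0$. No one-stage deviation is profitable, and the completed profile is a symmetric Markov perfect equilibrium.

\textsc{Step 2.} For a type of depth $j$, the numbers of core players and of all players are binomial, with means $0.95\cdot4^{-j}N$ and $0.98\cdot4^{-j}N$. By Chebyshev's inequality, the initial configuration fails to be complete with probability at most
\[
\sum_{j\le J}2^j\cdot\frac{800\cdot4^j}N\le\frac{C(\log N)^3}N .
\]
If it is complete, all players of depth $j_0$ exit at $t_1$. Hence
\[
M\ge0.9\cdot2^{-j_0}=0.45\min(1,2^{n-J}).
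\]
Moreover, the coordinate $\zeta_\nu$ of $Z$ vanishes for the groups $[\nu]$ of depth $j_0$. Proposition \ref{P:MFE} gives $|Z-z^\star|\ge2r_{j_0-1}$. We conclude by \eqref{eq:const}, since $2^{j_0-1}\le1+2^{1-n}\log_2N$.
\end{proof}

\begin{corollary}[\textit{Sharp threshold}]\label{C:threshold}
Let $T=1$, and let $G_N$ be any grids, with $n_N$ dates. The following statements are equivalent.
\begin{enumerate}[i)]
\item $2^{n_N}=o(\log N)$.
\item In every game that satisfies Assumption \ref{A} and has a mean field equilibrium with $\omega(G_N)\to0$, every sequence of subgame perfect equilibria satisfies $\Delta(\pi_N)\to0$.
\item In the game \eqref{eq:game} with $\sigma=0$ and $h=0$, the aggregates of every sequence of symmetric Markov perfect equilibria converge to $z^\star$ in probability.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement i) means that $N^{-2^{-n_N}}\to0$, so it implies ii) by Theorem \ref{T:upper}. In the game of iii), $\omega(G)=0$ for every grid, because the decision of $\tau^\star$ can already be taken at $t_1$. Thus ii) implies iii). Finally, iii) implies i) by Theorem \ref{T:lower}.
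\end{proof}

\section{Non-convergence for non-degenerate diffusions}\label{S:noise}

When $\sigma>0$, waiting has an option value, which must be offset by a cost. This cost must not cause exits before the punishments are in place. We therefore use an exit reward that decreases on a sequence of short windows, and is higher on each window than at all earlier dates of the grid.

For $l\ge1$, set
\[
\delta_l=2^{-l^2},\qquad\alpha_l=\exp(-\delta_l^{-1/2}),\qquad Q_l=[1-l\delta_l,\,1-\delta_l],\qquad G^l=\{0,\delta_l,2\delta_l,\dots,1-\delta_l\}.
\]
Let $\alpha\colon[0,1]\to[0,1]$ be non-increasing, with $\alpha(0)=\alpha_1$ and $\alpha(1)=0$. For each $l\ge2$, it passes from $\alpha_{l-1}$ to $\alpha_l$ on $[1-(l+1)\delta_l,\,1-l\delta_l]$ by a rescaled copy of a fixed smooth step. It is constant between these intervals. Since $\alpha_{l-1}\delta_l^{-k}\to0$ for every $k$, the function $\alpha$ is $C^\infty$. We set
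\[
h(t)=-(1+t)\alpha(t).
\]
Then, for $l\ge2$,
\begin{equation}\label{eq:h}
h'=-\alpha_l\ \text{ and }\ -2\alpha_l<h<0\ \text{ on }Q_l,\qquad h\le-\alpha_{l-1}\le-2\alpha_l\ \text{ on }G^l\setminus Q_l .
\end{equation}

\begin{theorem}[\textit{Non-convergence with Brownian states}]\label{T:noise}
Consider the game \eqref{eq:game} with this $h$ and any $\sigma>0$. For every $N\ge4$ there exists $l(N)$ with the following property. If $l\ge l(N)$ and the grid $G\subset G^l$ has $n\ge1$ dates in $Q_l$, then some symmetric Markov perfect equilibrium satisfies \eqref{eq:lower} with probability at least $1-C(\log N)^3/N$.

In particular, on the uniform grids $G^l$ with $l\ge\max(l(N),J)$, we have $M\ge0.45$, and $Z$ stays at a fixed positive distance from $z^\star$, with probability tending to one.
\end{theorem}

\begin{proof}
\textsc{Step 1.} Define the \emph{margin} of a configuration as the supremum of the numbers $\lambda\in[0,1]$ with the following property. Every configuration of the same players at supremum distance less than $\lambda$ is generic, and satisfies $|u_i(S)|\ge\lambda$ for all its players $i$ and all its sets $S$ of typed players.

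The margin is positive on generic configurations. It does not decrease when players are removed, and it decreases by at most $\lambda'$ when the positions move by at most $\lambda'$. By connectedness, a move smaller than the margin preserves the types, the cores, the ordering of the values of $P$ on sets of typed players, and the signs of the $u_i(S)$. It therefore preserves the classes $\mathcal R_k$ and the sets $S(A,\mathcal E)$ and $\Theta(A)$.

Choose $\lambda>0$ such that $N$ independent uniform positions have margin greater than $2\lambda$ with probability at least $1-1/N$. Starting from a date in $Q_l$, consider the increments of the players between consecutive dates, and between the last date and time $1$. We call the future \emph{quiet} if all of them are at most $\lambda/l$ in absolute value. There are at most $Nl$ increments, each of variance at most $\sigma^2l\delta_l$. Hence, whatever the history, the future is quiet except with probability at most
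\[
p_l=2Nl\exp\Big(-\frac{\lambda^2}{2\sigma^2l^3\delta_l}\Big).
\]
We choose $l(N)\ge2$ such that, for all $l\ge l(N)$,
\[
4p_l<\alpha_l\delta_l,\qquad4p_l+2\alpha_l<\lambda,\qquad p_l\le1/N .
\]

\textsc{Step 2.} On the $n$ dates in $Q_l$, we use the prescriptions from the proof of Theorem \ref{T:lower}, with one restriction. When $k$ dates remain, we prescribe actions only if the margin exceeds $(1+\frac{k+1}l)\lambda$. We complete the profile as before.

Consider a prescribed move from $A$ to $S$ at a date $t$. If the future is quiet, the margin condition holds at all later dates for every subset of $A$, and the margin at time $1$ exceeds $\lambda$. We now apply Lemma \ref{L:enforce} and \eqref{eq:h}, recalling that $|F|\le2$.
\begin{itemize}
\item A member of $S$ who conforms earns at least $\lambda-4p_l>0>h(t)$ in expectation.
\item If $k\ge1$, a player of $A\setminus S$ who waits exits at the next date whenever the future is quiet. She earns at most $h(t)-\alpha_l\delta_l+4p_l<h(t)$.
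\item If $k=0$, such a player earns at most $-\lambda+4p_l<-2\alpha_l<h(t)$.
\end{itemize}
All prescribed actions are thus strict best responses, and the profile is a symmetric Markov perfect equilibrium.

\textsc{Step 3.} By \eqref{eq:h}, exiting before $Q_l$ is strictly worse than exiting at the first date in $Q_l$. All $N$ players are therefore active at that date, with independent uniform positions. Except with probability $C(\log N)^3/N$, this configuration is complete, its margin exceeds $2\lambda\ge(1+\frac nl)\lambda$, and the future is quiet. On this event, types and cores are preserved until time $1$. The estimates \eqref{eq:lower} follow as in Theorem \ref{T:lower}. The last statement holds because $G^l$ has $l$ dates in $Q_l$.
\end{proof}

\begin{remark}
The failure is not a discretization error. Exiting at the last date $t$ if and only if $u^\star(X_t)\le0$ shows that $\omega(G)\to0$ as $l\to\infty$ for all the grids of Theorem \ref{T:noise}. Taking $G\subset Q_l$, we also see that non-degeneracy does not allow one to weaken \eqref{eq:threshold} as a condition on the number of dates. We do not determine the threshold for non-degenerate diffusions on uniform grids.
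\end{remark}

\section{Relation with the MKV-RFBSDE formulation}\label{S:CDD}

In the model of \cite{CDD}, every player stops by time $T$ and the running interaction is finite-dimensional. We recover this case by identifying the exit time $\infty$ with $T$. A mean field equilibrium is then described by a survival process $L$ and a reflected BSDE with value $Y$, obstacle $\xi$ and reflection process $\mathsf A$. They are linked by the two conditions $\int(Y-\xi)\,dL=0$ and $\int\mathsf A\,dL=0$.

Let $X^i$ consist of the initial state and the Brownian motion of player $i$. Let $(Y^i,\xi^i,\mathsf A^i)$ be her copy of these processes, and put $L^i_t=\mathbb P(\tau^i>t\,|\,X^i)$. The integration by parts identity of \cite[Section 3]{CDD} gives
\[
R(\pi)=-\frac1N\sum_{i=1}^N\E\Big[\int_{0^-}^T(Y^i_t-\xi^i_t)\,dL^i_t+\int_{0^-}^T\mathsf A^i_t\,dL^i_t\Big].
\]
Theorem \ref{T:upper} thus bounds the extent to which exact $N$-player equilibria violate these two conditions. We now transfer the counterexample to this model, by encoding the space $H$ in the time variable.

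Let $T=3$, and let $X_t=X_0$ be uniform on $[0,1]$. Realize $e_\nu,d_\nu$ as functions in $L^2(0,3)$ with disjoint supports in $[\frac32,\frac52]$. For this, use normalized dilates of a fixed smooth bump, of width $4^{-j}$ for the $2^j$ basis vectors of depth $j$. Let $\psi$ be a smooth probability density supported in $[\frac32,\frac52]$, and set
\begin{equation}\label{eq:scalar}
\bar f(t,x)=\varphi(x)(t),\qquad f(t,x,m)=\theta(x)\psi(t)-\bar f(t,x)\,m,\qquad h(t)=-6\big(\min(t-1,3-t)\big)^+ .
\end{equation}
By the decay of $\eps_j$, the scalar function $\bar f$ is smooth with bounded derivatives. Assumption \ref{A} holds with $\Phi(x,\tau)=\bar f(\cdot,x)\mathbf 1_{[0,\tau)}$ and $\gamma=1$.

\begin{proposition}[\textit{Non-convergence with a scalar interaction}]\label{P:CDD}
In every mean field equilibrium of the game \eqref{eq:scalar}, the core players stay until $T$. However, let $p$ be an integer with $J\le p\le N$, and consider the uniform grid of step $1/p$. Then there is a subgame perfect equilibrium in which at least $0.45N$ core players exit at time $0$, with probability at least $1-C(\log N)^3/N$.
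\end{proposition}

\begin{proof}
The running reward vanishes outside $[\frac32,\frac52]$, and its integral over any interval is at most $2$ in absolute value. Hence stopping in $[0,1]$ pays $0$, and stopping in $(1,\frac52]$ pays a negative amount. Stopping in $[\frac52,3)$ pays less than stopping at $T$, which pays $\theta-\langle\varphi,z\rangle$. The proof of Proposition \ref{P:MFE} therefore applies and gives the first claim.

On the $p+1\ge J$ dates in $[0,1]$, we use the prescriptions of Theorem \ref{T:lower}, with $j_0=1$. Suppose that a move to $S$ is prescribed at time $1$, and that $S$ remains together with at most one further player $i$. We then prescribe that the members of $S$ stay until $T$, as long as all of them are active. We complete the profile by backward induction.

These new prescriptions are optimal. Whatever player $i$ does, she changes the reward of a member of $S$ by at most $1/N$. So at a date $t\in(1,\frac32]$, staying pays more than $-1/N\ge-6/p\ge h(t)$. At a date in $[\frac32,\frac52]$, the remaining running reward is at least $-2>h(t)$. At later dates it is $0\ge h(t)$.

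It remains to check the move at time $1$. The members of $S$ who conform earn their positive terminal reward. A player $i\notin S$ who stays has $u_i(S)<0$ by Lemma \ref{L:enforce}, so she earns a negative amount whenever she stops. The rest of the proof of Theorem \ref{T:lower} is unchanged.
\end{proof}

\end{document}
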